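\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{problem}[Thm]{Problem}

\newcommand{\cloB}{\mathcal B}
\newcommand{\cloC}{\mathcal C}
\newcommand{\cloD}{\mathcal D}
\newcommand{\cloI}{\mathcal I}
\newcommand{\cloS}{\mathcal S}
\newcommand{\PP}{\mathfrak P}
\newcommand{\leqm}{\preceq_{\mathrm m}}
\newcommand{\nleqm}{\npreceq_{\mathrm m}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bx}{{\boldsymbol x}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pol}{Pol}

\title{Submaximal clones over a three-element set:\\ a short proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

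\begin{document}
\maketitle

\begin{abstract}
Vucaj and Zhuk proved that the clones over a three-element set, ordered by
the existence of minor homomorphisms, form a poset with exactly three
submaximal elements. We give a short and elementary proof. The required
minor homomorphism is encoded by a finite table, which is corrected one
arity at a time by means of an interpolation lemma. No structure theory of
relations is used, and no family of operations of unbounded arity is
constructed. The same argument shows that a clone over a $k$-element set
with a quasi Mal'cev operation and symmetric operations of arities up to
$k$ receives a minor homomorphism from the clone of idempotent Boolean
operations. Meyer and Starke obtained this conclusion from symmetric
operations of all arities.
\end{abstract}

\section{Introduction}\label{sec:intro}

Post~\cite{Post} determined all clones over a two-element set. Over three
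elements there are already continuum many~\cite{JM}, so it is natural to
compare clones by a relation coarser than inclusion. One such relation
comes from the work of Barto, Opr\v{s}al, and Pinsker~\cite{BOP} on
constraint satisfaction problems: $\cloC\leqm\cloD$ means that some map
$\cloC\to\cloD$ preserves arities and commutes with taking minors. Let
$\PP_k$ be the resulting poset of classes $\overline{\cloC}$ of clones over
$E_k\coloneqq\{0,\dots,k-1\}$. The poset $\PP_2$ is known~\cite{BV}, as are
the parts of $\PP_3$ formed by clones of self-dual operations~\cite{BVZ}
and by Mal'cev clones~\cite{FKRV}.

For $k\geq2$, the only coatom of $\PP_k$ is the class of the clone
$\cloI_2$ of all idempotent operations over $E_2$. The elements that it
covers are called \emph{submaximal}. For a prime $p$, put
\begin{align*}
 \cloC_p&\coloneqq\Pol\big(E_p;\{(i,i+1\bmod p)\mid i\in E_p\}\big),\\
 \cloB_2&\coloneqq\Pol\big(E_2;\{0\},\{1\},\{(0,1),(1,0),(1,1)\}\big).
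\end{align*}
Confirming a conjecture from~\cite{BVZ}, Vucaj and Zhuk~\cite{VZ} showed
that the submaximal elements of $\PP_3$ are $\overline{\cloC_2}$,
$\overline{\cloC_3}$, and $\overline{\cloB_2}$. The substance of their
theorem is that $\cloI_2\leqm\cloS$ whenever $\cloS$ is an idempotent clone
over $E_3$ with a Mal'cev operation and cyclic operations of arities $2$
and $3$.

Their proof first obtains a majority operation from Zhuk's description of
critical relations~\cite{Zhuk}. Two recursive constructions, verified by
case analysis, then give generalized minority operations of all odd arities
and totally symmetric operations of all arities. Finally, compatible
sequences of these operations are substituted into the polynomial normal
form of a Boolean function. Meyer and Starke~\cite{MS} later treated all
finite domains: they proved that $\cloI_2\leqm\cloS$ if $\cloS$ has a quasi
Mal'cev operation and symmetric operations of all arities. Their argument
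introduces a further family of unbounded arity, the generalized pairing
operations.

\subsection*{Contributions}
We prove the theorem of Vucaj and Zhuk (Corollaries~\ref{cor:main}
and~\ref{cor:poset}) without critical relations, normal forms, or any of
these families. Every map $\varphi$ from the ternary part of $\cloI_2$ to
$E_3$ defines a minor homomorphism from $\cloI_2$ to the clone of
\emph{all} operations over $E_3$, so the only task is to make the image lie
in $\cloS$. We show that if all minors of smaller arity of an operation lie
in $\cloS$, then the operation can be moved into $\cloS$ by changing it
only on tuples with pairwise distinct entries. This lets us correct
$\varphi$ in arity $2$ and then in arity $3$. From arity $4$ on there are
no such tuples, and nothing is left to correct.

The argument is the same over every finite set, and we present it in that
form (Theorem~\ref{thm:main}). It therefore also proves the theorem of
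Meyer and Starke just quoted, from finitely many of its hypotheses, and it
determines the submaximal elements of $\PP_4$.

Several ingredients are borrowed. The encoding by $\varphi$ is the usual
one from the theory of free structures~\cite{BBKO,BOP}, and all of
Section~\ref{sec:prelim} is known. Lemma~\ref{lem:corner} takes the place
of the majority lemma \cite[Lemma~3.4]{VZ}; our contribution there is the
direct proof. Lemma~\ref{lem:interpolation} is a case of the Chinese
remainder theorem for arithmetical varieties, and its passage from two
points to many follows Baker and Pixley~\cite{BP}. Applying a symmetric
operation to an orbit to get a fixed point is a familiar device, see for
instance~\cite{CK}. The only result that we use without proof is the
standard reduction to idempotent clones (Proposition~\ref{prop:core}),
which is not needed for Theorem~\ref{thm:main} or
Corollary~\ref{cor:main}.

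\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and collects the known facts that turn the
statement about $\PP_3$ into a statement about operations.

\subsection{Clones and minor homomorphisms}

A \emph{clone} over $E_k$ is a set of operations on $E_k$ of positive
finite arities that contains the projections $\pr^n_i$, $i\in E_n$, and is
closed under composition. The $n$-ary part of a clone $\cloC$ is denoted by
$\cloC^{(n)}$, and $\Pol(E_k;\Gamma)$ is the clone of all operations
preserving the relations in $\Gamma$. An operation $f$ is \emph{idempotent}
if $f(x,\dots,x)\approx x$, and a clone is idempotent if all its members
are. We write $\cloI_k$ for the clone of all idempotent operations over
$E_k$.

We regard a tuple $\ba\in E_k^n$ as a map $E_n\to E_k$ and write
composition of maps as juxtaposition. Thus a tuple is \emph{injective} if
its entries are pairwise distinct. For an $n$-ary operation $f$ and
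$\sigma\colon E_n\to E_r$, the \emph{minor} $f_\sigma$ is the $r$-ary
operation $f_\sigma(\bx)\coloneqq f(\bx\sigma)$. Note that
$(f_\sigma)_\tau=f_{\tau\sigma}$.

A \emph{minor homomorphism} is an arity-preserving map
$\xi\colon\cloC\to\cloD$ with $\xi(f_\sigma)=\xi(f)_\sigma$ for all $f$ and
$\sigma$. If there is one, we write $\cloC\leqm\cloD$. Two clones are
\emph{minor-equivalent} if there are minor homomorphisms in both
directions, and $\overline{\cloC}$ denotes the equivalence class of
$\cloC$. The poset $\PP_k$ consists of the classes of clones over $E_k$.

An $n$-ary operation $f$ is \emph{symmetric} if $f_\pi=f$ for every
permutation $\pi$ of $E_n$, and \emph{cyclic} if this holds for
$\pi\colon i\mapsto i+1\bmod n$. A ternary operation $d$ is \emph{quasi
Mal'cev} if $d(x,y,y)\approx d(y,y,x)\approx d(x,x,x)$, and \emph{Mal'cev}
if it is also idempotent. Minor homomorphisms send symmetric, cyclic, and
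quasi Mal'cev operations to operations of the same kind.

Let $\cloC$ be a clone over any finite set and let
$\varphi\colon\cloC^{(k)}\to E_k$ be any map. Since a tuple $\ba\in E_k^n$
is a map $E_n\to E_k$, each $f\in\cloC^{(n)}$ has a $k$-ary minor $f_\ba$.
We define an $n$-ary operation $f^\varphi$ over $E_k$ by
\[
 f^\varphi(\ba)\coloneqq\varphi(f_\ba).
\]

\begin{Lem}\label{lem:table}
We have $(f_\sigma)^\varphi=(f^\varphi)_\sigma$ for all $f$ and $\sigma$.
If $\cloC$ is idempotent and $\varphi(\pr^k_i)=i$ for all $i\in E_k$, then
every $f^\varphi$ is idempotent.
\end{Lem}
\begin{proof}
Both sides of the equation send $\ba$ to $\varphi(f_{\ba\sigma})$. If $f$
is idempotent and $\ba=(i,\dots,i)$, then $f_\ba=\pr^k_i$.
\end{proof}

\subsection{The unique coatom}\label{sec:coatom}

\begin{Prop}[{\cite{BOP}; see also \cite[Proposition~9.13]{Bod}}]\label{prop:core}
Every clone over $E_k$ is minor-equivalent to an idempotent clone over
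$E_j$, for some $j\leq k$.
\end{Prop}

Conversely, $\PP_j\subseteq\PP_k$ for $j\leq k$. Indeed, a clone $\cloC$
over $E_j$ is minor-equivalent to the clone of all operations over $E_k$
that extend a member of $\cloC$. One minor homomorphism is restriction, and
the other sends $f$ to $\bx\mapsto f(r\bx)$, for a fixed retraction
$r\colon E_k\to E_j$.

The clone $\cloI_1$ has one operation of each arity, so its class is the
top element. By Lemma~\ref{lem:table} with $k=2$, every idempotent clone
$\cloC$ over at least two elements satisfies $\cloC\leqm\cloI_2$. Moreover
$\cloI_1\nleqm\cloI_2$, because $\cloI_2$ has no operation with
$u(x)\approx u(y)$. Hence, for $k\geq2$, the class $\overline{\cloI_2}$ is
the greatest element of $\PP_k\setminus\{\overline{\cloI_1}\}$.

\subsection{Auxiliary results}

The next proposition goes back to~\cite{BSV,Oprsal}; see also
\cite[Theorems~2.13 and~2.14]{VZ}. We give the usual proof in the present
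notation.

\begin{Prop}\label{prop:split}
Let $\cloS$ be an idempotent clone over $E_k$, $k\geq2$, and let $p$ be a
prime.
\begin{enumerate}
\item If $\cloS$ has no cyclic operation of arity $p$, then
 $\cloS\leqm\cloC_p$.
\item If $\cloS$ has no Mal'cev operation, then $\cloS\leqm\cloB_2$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $\rho(i)\coloneqq i+1\bmod p$. The permutation $g\mapsto g_\rho$ of
$\cloS^{(p)}$ has no fixed point and its $p$-th power is the identity, so
all its cycles have length $p$. Numbering each cycle gives a map
$\varphi\colon\cloS^{(p)}\to E_p$ with $\varphi(g_\rho)=\rho(\varphi(g))$.
Then $f^\varphi(\rho\ba)=\varphi((f_\ba)_\rho)=\rho(f^\varphi(\ba))$. Thus
$f^\varphi\in\cloC_p$ for all $f\in\cloS$, and Lemma~\ref{lem:table}
applies.

(2) Let $\varphi\colon\cloS^{(2)}\to E_2$ send $\pr^2_0$ to $0$ and
everything else to $1$. Every $f^\varphi$ is idempotent. If
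$f^\varphi\notin\cloB_2$, there are therefore tuples $\ba,\bb$ with
$(a_i,b_i)\neq(0,0)$ for all $i$ and $f_\ba=f_\bb=\pr^2_0$. Let $\sigma(i)$
be $0$, $1$, or $2$ according as $(a_i,b_i)$ is $(0,1)$, $(1,1)$, or
$(1,0)$. Then $f_\sigma(x,y,y)=f_\ba(x,y)=x$ and
$f_\sigma(y,y,x)=f_\bb(x,y)=x$, so $f_\sigma$ is a Mal'cev operation, a
contradiction.
\end{proof}

\section{Submaximal elements of \texorpdfstring{$\PP_3$}{P3}}\label{sec:main}

In the three lemmas below, $\cloS$ is an idempotent clone over $E_k$,
$k\geq2$, such that
\begin{equation}\tag{$\clubsuit$}\label{eq:hyp}
 \begin{gathered}
 \cloS\text{ has a Mal'cev operation }d\text{ and}\\
 \text{a symmetric operation }s_\ell\text{ of each arity }\ell\leq k.
 \end{gathered}
\end{equation}

\subsection{Interpolation}

\begin{Lem}\label{lem:corner}
Let $R\subseteq E_k^3$ be preserved by $\cloS$. If $R$ contains
$(a',b,c)$, $(a,b',c)$, and $(a,b,c')$, then it contains $(a,b,c)$.
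\end{Lem}
\begin{proof}
Put $x_0\coloneqq a'$, $y_0\coloneqq b$, $x_{t+1}\coloneqq d(x_t,a',a)$,
and $y_{t+1}\coloneqq d(y_t,b,b')$. Then $(x_0,y_0,c)\in R$, and
\begin{align*}
 d\big((x_t,y_t,c),\,(a',b,c),\,(a,b,c')\big)&=(x_{t+1},y_t,c'),\\
 d\big((x_{t+1},y_t,c'),\,(a,b,c'),\,(a,b',c)\big)&=(x_{t+1},y_{t+1},c).
\end{align*}
Hence $(x_t,y_t,c)$ and $(x_{t+1},y_t,c')$ lie in $R$ for all $t$. Choose
$0\leq i<j\leq k$ with $x_i=x_j$, and apply $s_{j-i}$ to each of these two
families of triples, with $t=i,\dots,j-1$. The two lists of first
coordinates differ by a cyclic shift, so we obtain triples $(x,y,c)$ and
$(x,y,c')$ in $R$ with the same $x$ and $y$. Therefore $R$ contains
\[
 d\big((x,y,c),\,(x,y,c'),\,(a,b,c')\big)=(a,b,c).\qedhere
\]
\end{proof}

Let $h$ be an $n$-ary operation over $E_k$. A \emph{correction} of $h$ is
an operation in $\cloS^{(n)}$ that agrees with $h$ on all non-injective
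tuples.

\begin{Lem}\label{lem:interpolation}
Let $n\geq2$ and $h\colon E_k^n\to E_k$. If all $(n-1)$-ary minors of $h$
belong to $\cloS$, then $h$ has a correction.
\end{Lem}
\begin{proof}
A non-surjective map $\sigma\colon E_n\to E_n$ factors through $E_{n-1}$,
so $h_\sigma\in\cloS$ for each such $\sigma$. We show by induction on $|D|$
that, for every nonempty set $D$ of non-injective tuples, some member of
$\cloS^{(n)}$ agrees with $h$ on $D$.

Suppose that $D=\{\ba,\bb\}$, possibly with $\ba=\bb$. Choose $i\neq j$ and
$p\neq q$ with $a_i=a_j$ and $b_p=b_q$. Let $\sigma$ send $i$ to $j$, let
$\tau$ send $p$ to $q$, and let each of them fix all other points of $E_n$.
Then $\ba\sigma=\ba$ and $\bb\tau=\bb$. If $\{i,j\}=\{p,q\}$, then
$h_\sigma$ agrees with $h$ on $D$. Otherwise we may assume that the indices
were named so that $i\notin\{p,q\}$ and $p\notin\{i,j\}$. Then
$\sigma\tau=\tau\sigma$, and
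$g\coloneqq d(h_\sigma,h_{\sigma\tau},h_\tau)\in\cloS$ satisfies
\begin{align*}
 g(\ba)&=d\big(h(\ba),h(\ba\tau),h(\ba\tau)\big)=h(\ba),\\
 g(\bb)&=d\big(h(\bb\sigma),h(\bb\sigma),h(\bb)\big)=h(\bb).
\end{align*}

Now suppose that $D$ contains three distinct tuples $\ba,\bb,\bc$. Since
$\cloS$ is idempotent, it preserves the relation
\[
 R\coloneqq\big\{(g(\ba),g(\bb),g(\bc))\bigm|
 g\in\cloS^{(n)}\text{ agrees with $h$ on }D\setminus\{\ba,\bb,\bc\}\big\}.
\]
The induction hypothesis for $D\setminus\{\ba\}$, $D\setminus\{\bb\}$, and
$D\setminus\{\bc\}$ gives triples
$(a',h(\bb),h(\bc))$, $(h(\ba),b',h(\bc))$, and $(h(\ba),h(\bb),c')$ in
$R$. By Lemma~\ref{lem:corner}, $(h(\ba),h(\bb),h(\bc))\in R$, as required.
\end{proof}

\begin{Lem}\label{lem:symmetry}
If $h\colon E_k^n\to E_k$ has a correction, then it has a correction $g$
such that $g_\pi=g$ for every permutation $\pi$ with $h_\pi=h$.
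\end{Lem}
\begin{proof}
If $n>k$, no tuple is injective, so the correction is $h$ itself. Let
$n\leq k$. The group $G$ of all permutations $\pi$ with $h_\pi=h$ acts on
the corrections of $h$ by $g\mapsto g_\pi$. Let $G_j$ consist of the
members of $G$ that fix every point $i\geq j$. Then $G_0$ is trivial,
$G_n=G$, and $G_j$ has index at most $n$ in $G_{j+1}$, being the stabilizer
of the point $j$. If a correction is fixed by $G_j$, its orbit
$\{g_1,\dots,g_\ell\}$ under $G_{j+1}$ therefore has size $\ell\leq k$. The
operation $s_\ell(g_1,\dots,g_\ell)$ is a correction because $s_\ell$ is
idempotent, and it is fixed by $G_{j+1}$ because $s_\ell$ is symmetric. The
claim follows by induction on $j$.
\end{proof}

\subsection{The main result}

\begin{Thm}\label{thm:main}
Let $\cloS$ be an idempotent clone over $E_k$, $k\geq2$, that
satisfies~\eqref{eq:hyp}. Then $\cloI_2\leqm\cloS$.
\end{Thm}
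\begin{proof}
Call a map $\varphi\colon\cloI_2^{(k)}\to E_k$ \emph{$n$-good} if
$f^\varphi\in\cloS$ for all $f\in\cloI_2$ of arity at most $n$. We show
that there is an $n$-good map for each $n$. As there are only finitely many
maps $\varphi$, one of them is then $n$-good for all $n$, and
$f\mapsto f^\varphi$ is the desired minor homomorphism by
Lemma~\ref{lem:table}.

Any map with $\varphi(\pr^k_i)=i$ for all $i$ is $1$-good. Let $n\geq2$ and
let $\varphi$ be $(n-1)$-good. Among the operations in $\cloI_2^{(n)}$ that
depend on all their variables, choose a set $F$ of representatives up to
permutation of variables. For $f\in F$, each $(n-1)$-ary minor
$(f^\varphi)_\sigma=(f_\sigma)^\varphi$ belongs to $\cloS$, and $f_\pi=f$
implies $(f^\varphi)_\pi=f^\varphi$. By Lemmas~\ref{lem:interpolation}
and~\ref{lem:symmetry}, $f^\varphi$ has a correction $\tilde f$ such that
$(\tilde f)_\pi=\tilde f$ for every permutation $\pi$ with $f_\pi=f$.
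Define $\psi\colon\cloI_2^{(k)}\to E_k$ by
\[
 \psi(f_\ba)\coloneqq\tilde f(\ba)\qquad
 \text{for $f\in F$ and injective $\ba\in E_k^n$,}
\]
and let $\psi$ agree with $\varphi$ elsewhere.

To see that $\psi$ is well defined, suppose that $f_\ba=e_\bb$ with
$e,f\in F$ and $\ba,\bb$ injective. The variables on which $f_\ba$ depends
are exactly those indexed by the entries of $\ba$, and likewise for
$e_\bb$. Hence $\bb=\ba\pi$ for a permutation $\pi$, so
$f_\ba=(e_\pi)_\ba$. Since $\ba$ has a left inverse, $f=e_\pi$. The choice
of $F$ now gives $e=f$ and $f_\pi=f$. Thus
$\tilde e(\bb)=(\tilde f)_\pi(\ba)=\tilde f(\ba)$.

We have changed $\varphi$ only at operations that depend on $n$ variables.
So $f^\psi(\ba)=f^\varphi(\ba)$ for every $f\in\cloI_2$ and every tuple
$\ba$ with fewer than $n$ distinct entries. It follows that
$f^\psi=f^\varphi\in\cloS$ if $f$ has arity less than $n$, and that
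$f^\psi=\tilde f\in\cloS$ if $f\in F$. Every member of $\cloI_2^{(n)}$ is a
minor of an operation of one of these two kinds, so $\psi$ is $n$-good by
Lemma~\ref{lem:table}.
\end{proof}

The case $k=3$ of the next statement is \cite[Corollary~3.13]{VZ}.

\begin{Cor}\label{cor:main}
Let $\cloS$ be an idempotent clone over $E_k$, where $2\leq k\leq4$. If
$\cloS\nleqm\cloC_2$, $\cloS\nleqm\cloC_3$, and $\cloS\nleqm\cloB_2$, then
$\cloI_2\leqm\cloS$.
\end{Cor}
\begin{proof}
By Proposition~\ref{prop:split}, $\cloS$ has a Mal'cev operation, a
commutative binary operation $s_2(x,y)=xy$, and a cyclic ternary operation
$c$. As in~\cite{CK}, put
\begin{align*}
 s_3(x,y,z)&\coloneqq s_2\big(c(x,y,z),c(y,x,z)\big),\\
 s_4(x,y,z,w)&\coloneqq s_3\big((xy)(zw),\,(xz)(yw),\,(xw)(yz)\big).
\end{align*}
In each line, permuting the variables only permutes the arguments of the
outer operation. So $s_3$ and $s_4$ are symmetric, and
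Theorem~\ref{thm:main} applies.
\end{proof}

\begin{Cor}\label{cor:poset}
The poset $\PP_3$ has exactly three submaximal elements, which are
$\overline{\cloC_2}$, $\overline{\cloC_3}$, and $\overline{\cloB_2}$. The
same holds for $\PP_4$.
\end{Cor}
\begin{proof}
By Section~\ref{sec:coatom}, the three classes belong to both posets. By
Proposition~\ref{prop:core} and Corollary~\ref{cor:main}, every element
strictly below $\overline{\cloI_2}$ is less than or equal to one of them.
It remains to see that they are pairwise incomparable and strictly below
$\overline{\cloI_2}$. The following table lists operations in each clone,
with arithmetic modulo the size of the domain; a dash means that there is
no such operation.
\[
\begin{array}{c|ccc}
 &\text{quasi Mal'cev}&\text{binary cyclic}&\text{ternary cyclic}\\\hline
 \cloI_2&x+y+z&x\vee y&x\vee y\vee z\\
 \cloB_2&\text{--}&x\vee y&x\vee y\vee z\\
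 \cloC_2&x+y+z&\text{--}&x+y+z\\
 \cloC_3&x-y+z&2x+2y&\text{--}
\end{array}
\]
Indeed, a quasi Mal'cev operation in $\cloB_2$ would be idempotent, and so
would send the pairs $(0,1),(1,1),(1,0)$ to $(0,0)$. A $p$-ary member of
$\cloC_p$ takes different values at $(0,1,\dots,p-1)$ and
$(1,\dots,p-1,0)$, so it is not cyclic.

Each of $\cloB_2$, $\cloC_2$, $\cloC_3$ thus lacks a kind of operation that
the other three clones in the table have, and receives no minor
homomorphism from any of them. In particular its class is neither
$\overline{\cloI_2}$ nor the top element, so it lies strictly below
$\overline{\cloI_2}$ by Section~\ref{sec:coatom}.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} extends at once to clones that are not idempotent.

\begin{Cor}\label{cor:general}
If a clone $\cloC$ over $E_k$ has a quasi Mal'cev operation and symmetric
operations of arities $2,\dots,k$, then $\cloI_2\leqm\cloC$.
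\end{Cor}
\begin{proof}
By Proposition~\ref{prop:core}, $\cloC$ is minor-equivalent to an
idempotent clone $\cloS$ over $E_j$ with $j\leq k$. If $j=1$, then
$\overline{\cloS}$ is the top element. Otherwise $\cloS$
satisfies~\eqref{eq:hyp}, and Theorem~\ref{thm:main} applies.
\end{proof}

This contains the theorem of Meyer and Starke quoted in the introduction,
and with it \cite[Conjecture~4.4]{VZ}, which was settled in~\cite{MS}.

Vucaj and Zhuk also consider the analogue of Corollary~\ref{cor:main} over
$E_k$ in which $\cloS\nleqm\cloC_p$ is assumed for all primes $p\leq k$.
They observe that a $21$-element structure of Carvalho and
Krokhin~\cite{CK} refutes it. We have seen that it holds for $k=4$. Our
argument stops there because, by the same example, cyclic operations need
not generate a symmetric operation of arity $5$.

\begin{problem}
Determine the least $k$ for which this analogue fails.
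\end{problem}

\end{document}
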